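\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}{Definition}[section]

\title{Short Proofs for Splitting Measures and Necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alon and Graur showed that $n$ probability measures on an interval can be
efficiently halved, up to discrepancy $\epsilon$, with
$n(2+\lceil\log_2\frac1\epsilon\rceil)$ cuts. Their algorithm refines a
fractional solution and then rounds it by a second procedure. We prove the
theorem, with the same constants, by a single loop that leaves nothing to
round. One inequality bounds the number of its cuts. The loop also applies
directly to necklaces and to $k$ agents, and gives better bounds there.

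We also give short proofs of the online halving theorems of the same authors.
These proofs remove the logarithmic factors, giving $O(n/\epsilon^2)$ cuts for
measures and $O(nm^{2/3})$ cuts for necklaces with at most $m$ beads of each
color. Both bounds match the known lower bounds for $n\ge3$.
\end{abstract}

\section{Introduction}

\subsection{The problems}

In the two problems below, an object laid out along a line has to be shared
fairly among $k$ agents, using few cuts.

\begin{definition}
\textbf{($\epsilon$-Consensus Splitting)}
The input is a list $\mu_1,\dots,\mu_n$ of non-atomic probability measures on
$[0,1]$. A \emph{proper solution} cuts $[0,1]$ into finitely many intervals and
groups them into sets $U_1,\dots,U_k$, one for each agent, with
$|\mu_i(U_a)-\mu_i(U_b)|\le 2\epsilon/k$ for all $i,a,b$.
\end{definition}

\begin{definition}
\textbf{(Necklace Splitting)}
The input is a row of beads, $m_i$ of which have color $i$, for $1\le i\le n$.
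A \emph{proper solution} cuts between beads and distributes the resulting blocks
so that each agent has $\lfloor m_i/k\rfloor$ or $\lceil m_i/k\rceil$ beads of
each color $i$. We write $m=\max_i m_i$.
\end{definition}

For $k=2$ the problems are called \emph{$\epsilon$-Consensus Halving} and
\emph{Necklace Halving}. In this case we name the agents $+1$ and $-1$, so that
allocating an interval means giving it a sign. The \emph{discrepancy} of a
measure or a color is the absolute difference between the amounts of it that
the two agents hold.

\subsection{Hardness and Approximation}

Topological arguments show that $n(k-1)$ cuts always suffice. This is due to
Hobby and Rice \cite{HR} and to Goldberg and West \cite{GW} for two agents, and
to Alon \cite{Al} in general. Finding the cuts is PPA-complete already for
$k=2$, by the work of Filos-Ratsikas and Goldberg \cite{FG}. For measures it
remains so when $\epsilon$ is a small constant \cite{DFHM}, and in fact any
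constant below $1/3$ \cite{LXY}.

Alon and Graur \cite{AG} found efficient algorithms that use more cuts, both
offline and online. Their offline algorithm has recently been adapted to
envy-free cake cutting by Aziz \cite{Az}. A related refinement procedure, with a
weaker oracle and more cuts, appears in \cite[Lemma F.10]{FH}. The proof of Alon
and Graur is the only earlier one we know that attains the bound in
Theorem \ref{main} below.

\subsection{Our contribution}

Our main purpose is to simplify the proof of the following result. It is
Theorem 4.2 of \cite{AG}, and the leading result of the conference version
\cite{AG2}.

\begin{theo}[Alon and Graur]
\label{main}
A proper solution of $\epsilon$-Consensus Halving with at most
$n(2+\lceil\log\frac1\epsilon\rceil)$ cuts can be found by a deterministic
offline algorithm, in time polynomial in $n$ and $\log\frac1\epsilon$.
\end{theo}

The original proof has two stages. The first alternates linear algebra with
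bisection for a prescribed number of rounds, keeping all $n$ measures exactly
balanced. It ends with up to $n$ fractionally allocated intervals, which may
still carry too much of some measure to be rounded naively. The second stage
rounds them in the manner of Beck and Fiala \cite{BF}, with a new invariant and
a downward induction on the number of measures.

We use one rule throughout: forget a measure once little of it is undecided,
and bisect only when the undecided intervals do not outnumber the remaining
measures. Under this rule small intervals are never bisected, so the process
reaches an integral allocation by itself. There is no prescribed depth, no
rounding stage and no induction on the measures. The fractional coefficients,
the bisection by the sum of the measures and the Beck--Fiala count all come from
\cite{AG} and \cite{BF}. What is new is the rule, which turns that count into
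the bound on the number of cuts.

In \cite{AG}, necklaces are handled by passing to measures and then sliding the
cuts out of the beads, and $k$ agents are handled by a recursion in which errors
accumulate. Our loop needs neither step.

\begin{theo}
\label{neck}
A proper solution of Necklace Halving with fewer than
$n(1+\lceil\log m\rceil)$ cuts can be found by an efficient deterministic
offline algorithm.
\end{theo}

\begin{theo}
\label{many}
For $k\ge2$ agents, a proper solution of $\epsilon$-Consensus Splitting with
fewer than $n(k-1)(3+\lceil\log\frac1\epsilon\rceil)$ cuts can be found by a
deterministic offline algorithm, in time polynomial in $n$, $k$ and
$\log\frac1\epsilon$.
\end{theo}

We also give short proofs of the online Theorems 4.1 and 4.3 of \cite{AG}, in a
stronger form. These are independent of the offline proofs. The main step is to
allocate each interval so as to maximize a product of $2n$ slacks.

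\begin{theo}
\label{online}
For $n\ge2$, an efficient deterministic online algorithm finds a proper solution
of $\epsilon$-Consensus Halving with at most $128n/\epsilon^2$ cuts.
\end{theo}

\begin{theo}
\label{onneck}
An efficient deterministic online algorithm finds a proper solution of Necklace
Halving with at most $36nm^{2/3}$ cuts.
\end{theo}

For $n\ge3$, Alon and Graur proved online lower bounds of
$\Omega(n/\epsilon^2)$ and $\Omega(nm^{2/3})$, and left open the logarithmic gaps
between these and their algorithms. The last two theorems close both gaps. This
comparison is the only place where we rely on a result of \cite{AG}. We do not
revisit the lower bounds, the online extensions to $k>2$, or the algorithm there
that guarantees each agent $1/(nk)$ of each measure. The table compares the
numbers of cuts.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
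\hline
Problem & Alon and Graur & This paper\\
\hline
Offline, measures & $n(2+\lceil\log\frac1\epsilon\rceil)$
 & $n(2+\lceil\log\frac1\epsilon\rceil)$\\
\hline
Offline, necklaces & $n(3+\lceil\log m\rceil)$ & $n(1+\lceil\log m\rceil)$\\
\hline
Offline, measures, $k$ agents & $n(k-1)\lceil2+\log\frac{3k}\epsilon\rceil$
 & $n(k-1)(3+\lceil\log\frac1\epsilon\rceil)$\\
\hline
Online, measures & $O(n\log n/\epsilon^2)$ & $O(n/\epsilon^2)$\\
\hline
Online, necklaces & $O(nm^{2/3}(\log n)^{1/3})$ & $O(nm^{2/3})$\\
\hline
\end{tabular}
\end{center}

Section 2 recalls the models. Sections 3 and 4 treat two agents, offline and
online respectively, and Section 5 treats $k$ agents. The whole proof of Theorem
\ref{main} is in subsection 3.1. We assume $0<\epsilon\le1$, and write $\log$
for the binary logarithm and $\ln$ for the natural one.

\section{Computational models and online versions}

The models are those of \cite{AG}. Put $\mu=\mu_1+\dots+\mu_n$. An offline
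algorithm may ask an oracle for the value $\mu_i(I)$ of an interval $I$, and for
the first point $y$ at which $\mu([x,y])$ reaches a given value. Its running time
counts oracle queries and arithmetic operations. A necklace is given as a list
of colors.

Online, $[0,1]$ arrives from left to right as a sequence of intervals, which we
call \emph{cells}. Each cell $C$ satisfies
\[
\mu_i(C)\le g:=\frac{\epsilon^2}{100\log n}\qquad\text{for all } i .
\]
Cuts are allowed only between cells. The algorithm learns the $n$ measures of a
cell and then decides whether to cut just before it. An interval must be
allocated as soon as it is cut off, and all decisions are final. For necklaces
the cells are the beads, and the numbers $m_i$ are known from the start.

\section{Offline algorithms}

\subsection{The $\epsilon$-Consensus Halving Problem}

\noindent
{\bf Proof of Theorem \ref{main}:}
We maintain a partition of $[0,1]$ into intervals $I$, called \emph{pieces},
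with coefficients $x_I\in[-1,1]$. A piece is \emph{open} if $|x_I|<1$. Let $F$ be
the union of the open pieces, and call measure $i$ \emph{heavy} if
$\mu_i(F)>\epsilon/2$.

Begin with $n$ pieces, each with $\mu(I)=1$ and $x_I=0$. While there is an open
piece, compare the number $p$ of open pieces with the number $h$ of heavy
measures.
\begin{itemize}
\item If $p>h$, \emph{shift}. The $h$ equations
$\sum_{I\text{ open}}z_I\mu_i(I)=0$, one for each heavy $i$, have a nonzero
solution $z$. Move the coefficients of the open pieces in direction $z$ until
one of them reaches $\pm1$.
\item If $p\le h$, \emph{bisect}. Cut every open piece into two pieces of equal
$\mu$-measure, both of which keep its coefficient.
\end{itemize}
When no piece is open, give each piece $I$ to agent $x_I$.

\medskip\noindent
\emph{Cuts.} Consider a bisection step that is preceded by $t$ others. Each open
piece has $\mu$-measure $2^{-t}$, and $1\le p\le h$, so
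\begin{equation}
\label{key}
p\,2^{-t}=\sum_{i=1}^n\mu_i(F)>h\,\frac\epsilon2\ge p\,\frac\epsilon2 .
\end{equation}
Thus $2^t<2/\epsilon$, and there are at most $1+\lceil\log\frac1\epsilon\rceil$
bisection steps. Each makes $p\le h\le n$ cuts. With the $n-1$ initial cuts, the
total is less than $n(2+\lceil\log\frac1\epsilon\rceil)$.

\medskip\noindent
\emph{Time.} Each shift closes a piece for good, so the algorithm stops after
$O(n\log\frac2\epsilon)$ steps. A shift solves a linear system in at most $2n$
unknowns, and a cut costs $O(n)$ queries.

\medskip\noindent
\emph{Discrepancy.} The sum $\sum_Ix_I\mu_i(I)$ starts at $0$, and every step
begun while $i$ is heavy preserves it. So it is still $0$ at the first moment
when $\mu_i(F)\le\epsilon/2$. From then on the coefficients change only inside
this set $F$, and at each point by at most $2$ in all. Hence
$|\sum_Ix_I\mu_i(I)|\le\epsilon$ at the end. \hfill$\Box$

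\medskip\noindent
{\bf Remark:} If the oracle's answers are rational, the running time is also
polynomial in the bit model. Indeed, the linear systems involve only these
answers, so $z$ can be taken to be an integer vector of polynomial bit length. A
shift then multiplies a common denominator of the coefficients by one entry of
$z$.

\subsection{Necklace Halving}

\noindent
{\bf Proof of Theorem \ref{neck}:}
Let $\mu_i$ count the beads of color $i$, and regard all $n$ colors as heavy at
all times. Begin with at most $n$ pieces of at most $m$ beads each, with
coefficients $0$. Run the loop above, where bisecting now means splitting as
evenly as possible and leaving single beads alone. Stop once every open piece is
a single bead. This takes at most $\lceil\log m\rceil$ bisection steps, and hence
at most $n-1+n\lceil\log m\rceil$ cuts.

Give each closed piece $I$ to agent $x_I$. Since $\sum_Ix_I\mu_i(I)=0$, we have
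$\sum_I\frac{1\pm x_I}{2}\mu_i(I)=m_i/2$, so neither agent now holds more than
$\lfloor m_i/2\rfloor$ beads of color $i$. The other beads of this color are
separate pieces. Use them to bring both agents up to $\lfloor m_i/2\rfloor$, and
if one bead is left, give it to either agent. \hfill$\Box$

\section{Online algorithms}

\subsection{The $\epsilon$-Consensus Halving Problem}

The first lemma is a standard use of multiplicative weights (see
\cite{CMS,AHK}). It replaces the conditional expectations of \cite{AG}.

\begin{lemma}
\label{weights}
Let $n\ge2$, and let disjoint intervals $J$, with $\mu_i(J)\le2g$ for all $i$,
arrive one at a time. They can be efficiently allocated on arrival so that every
measure has discrepancy at most $\epsilon/2$ on their union.
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{weights}:}
Put $\lambda=\epsilon/(8g)$, so that $\lambda\mu_i(J)\le1/4$. Keep $2n$ weights
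$w_i^\pm$, initially $1$. Give $J$ a sign $\sigma_J$ with
$\sigma_J\sum_i(w_i^+-w_i^-)\mu_i(J)\le0$, and multiply $w_i^\pm$ by
$1\pm\sigma_J\lambda\mu_i(J)$. The weights stay positive and their sum does not
increase. Let $d_i=\sum_J\sigma_J\mu_i(J)$. Since $\ln(1+y)\ge y-y^2$ for
$|y|\le1/2$, and $\sum_J\mu_i(J)^2\le2g$, we get
\[
\ln(2n)\ge\ln w_i^\pm\ge\pm\lambda d_i-2g\lambda^2 .
\]
As $\ln(2n)\le2\log n$, this gives
$|d_i|\le\ln(2n)/\lambda+2g\lambda\le0.16\epsilon+0.25\epsilon$. \hfill$\Box$

\medskip
This already proves the bound of \cite{AG}. Cut whenever the current interval
reaches $\mu$-measure at least $g$, and apply the lemma. There are at most
$n/g=100n\log n/\epsilon^2$ cuts.

The next lemma removes the logarithm. Its potential is a logarithmic barrier
that recedes as the input is read. Moving barriers are familiar from \cite{BSS},
and barrier potentials are used for offline discrepancy in \cite{BLV}. Here the
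distance to the barrier also decides where to cut. To \emph{isolate} a cell is
to cut on both sides of it. The intervals that remain when the isolated cells
are removed are called \emph{runs}.

\begin{lemma}
\label{slack}
Let $0<\eta<1$, and let $\mu_1,\dots,\mu_n$ each have total mass at most $1$.
Cells of arbitrary measures arrive online, and some of them may be marked on
arrival. An efficient deterministic online algorithm isolates all marked cells
and at most $4n/\eta^2$ others, and allocates the runs so that, at all times,
every measure has discrepancy less than $2\eta$ on the runs allocated so far.
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{slack}:}
Let $s_i$ be the $\mu_i$-measure of everything that precedes the current run, and
let $d_i$ be the signed sum of the $\mu_i$-measures of the allocated runs. Define
$2n$ \emph{slacks} by
\[
r_i^\pm=\eta(1+s_i)\pm d_i ,
\]
and let $P$ be their product. We keep all slacks positive, which gives
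$|d_i|<2\eta$.

The current run $J$ starts out empty. It absorbs the next cell $C$ if $C$ is
unmarked and $\mu_i(J\cup C)\le\eta r_i^\pm$ for all $2n$ slacks. Otherwise we
isolate $C$, start a new run after it, and give $J$ the sign that makes the new
value of $P$ larger. At the end of the input we allocate $J$ in the same way,
with $C=\emptyset$.

Consider one such allocation. For a slack $r$ of measure $i$, put $u=\mu_i(J)/r$
and $v=\mu_i(J\cup C)/r$, so that $u\le\eta$ and $u\le v$. One choice of sign
multiplies $r$ by $1+\eta v+u$, and the other by $1+\eta v-u$. Both factors are
positive, and their product is
\[
(1+\eta v)^2-u^2\ge1+\eta v .
\]
Multiplying over all slacks, we see that the better sign multiplies $P$ by at
least $\prod\sqrt{1+\eta v}$. So $P$ never decreases. When an unmarked cell is
isolated, some slack has $v>\eta$, and $P$ grows by a factor of at least
$\sqrt{1+\eta^2}\ge2^{\eta^2/2}$.

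Initially $P=\eta^{2n}$. It never exceeds $2^{2n}\eta^{2n}$, because
$r_i^+r_i^-\le\eta^2(1+s_i)^2\le4\eta^2$. Hence at most $4n/\eta^2$ unmarked
cells are isolated. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{online}:}
Apply Lemma \ref{slack} with $\eta=\epsilon/4$ and no marked cells, and allocate
the isolated cells by Lemma \ref{weights}. The runs and the isolated cells each
contribute at most $\epsilon/2$ to the discrepancy. There are at most two cuts
for each isolated cell, and so at most $128n/\epsilon^2$ cuts. \hfill$\Box$

\subsection{Necklace Halving}

Isolated beads are easy to share, so here Lemma \ref{weights} is not needed.

\medskip\noindent
{\bf Proof of Theorem \ref{onneck}:}
Let $\mu_i$ give mass $1/m$ to each bead of color $i$. Put
$\eta=\frac12m^{-1/3}$ and $R=\lceil m^{2/3}\rceil$. Mark the last $\min(R,m_i)$
beads of each color $i$, and apply Lemma \ref{slack}. The unmarked isolated beads
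of each color go to the two agents alternately. A marked bead goes to the agent
who has fewer beads of its color, with ties broken arbitrarily.

Just before the first marked bead of color $i$ is allocated, the discrepancy of
this color, counted in beads, is an integer less than $2\eta m+1=m^{2/3}+1$. It is
therefore at most $R$, and it is $0$ if $m_i\le R$. Each marked bead of color $i$
lowers it by $1$, or raises it from $0$ to $1$. So it is at most $1$ at the end.
The number of cuts is at most $2(16nm^{2/3}+nR)\le36nm^{2/3}$. \hfill$\Box$

\section{Extensions and open problems}

\subsection{Generalizations}

For $k$ agents we run the loop of subsection 3.1 with one coefficient for each
piece and agent. The variables are counted as in the multicolor Beck--Fiala
theorem of Doerr and Srivastav \cite{DS}.

\medskip\noindent
{\bf Proof of Theorem \ref{many}:}
Each piece $I$ now has \emph{shares} $x_{I,1},\dots,x_{I,k}\ge0$ with sum $1$. A
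share is \emph{fractional} if it lies in $(0,1)$. A piece is open if it has a
fractional share, in which case it has at least two. Let $F_a$ be the union of
the pieces in which the share of agent $a$ is fractional, and call the pair
$(i,a)$ heavy if $\mu_i(F_a)>\epsilon/k$. Let $q$, $p$ and $h$ be the numbers of
fractional shares, open pieces and heavy pairs, so that $q\ge2p$. Put
$S_{i,a}=\sum_Ix_{I,a}\mu_i(I)$.

Begin with $nk$ pieces of $\mu$-measure $1/k$ and with all shares equal to $1/k$.
While $p>0$, look for a change of the fractional shares that preserves the sum of
the shares in each open piece, and preserves $S_{i,a}$ for each heavy pair. These
homogeneous equations have rank at most $p+\min\{h,n(k-1)\}$, because the first
$p$ of them already preserve $\sum_aS_{i,a}$ for every $i$. If there is a nonzero
solution, move along it until a fractional share reaches $0$ or $1$. Otherwise
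bisect all open pieces as before. At the end, each piece goes to the agent whose
share in it is $1$.

At a bisection step preceded by $t$ others, the rank equals $q$. Therefore
\[
1\le p\le q/2\le q-p\le\min\{h,n(k-1)\},
\]
and in place of (\ref{key}) we have
\[
q\,\frac{2^{-t}}k=\sum_{i,a}\mu_i(F_a)>h\,\frac\epsilon k\ge q\,\frac\epsilon{2k}.
\]
Again $2^t<2/\epsilon$, so the number of cuts is at most
\[
nk-1+n(k-1)\bigl(1+\lceil\log\tfrac1\epsilon\rceil\bigr)
<n(k-1)\bigl(3+\lceil\log\tfrac1\epsilon\rceil\bigr).
\]
There are never more than $2nk$ open pieces, and each shift lowers $q$, so the
running time is polynomial. Finally, $S_{i,a}=1/k$ at the first moment when
$\mu_i(F_a)\le\epsilon/k$. Afterwards the shares of $a$ change only inside this
set, so $|S_{i,a}-1/k|\le\epsilon/k$ at the end. \hfill$\Box$

\medskip\noindent
{\bf Remark:} With these shares, and with all pairs regarded as heavy, the proof
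of Theorem \ref{neck} works for $k$ agents. Each bisection step makes at most
$n(k-1)$ cuts. The closed pieces give every agent at most $\lfloor m_i/k\rfloor$
beads of color $i$. The single beads bring everyone up to this number, and the
fewer than $k$ that are left go to distinct agents. This solves Necklace
Splitting with fewer than $n+n(k-1)\lceil\log m\rceil$ cuts.

\subsection{Open questions}

We do not know whether an efficient offline algorithm can halve every necklace
with $O(n)$ cuts. For the online problems with $n=2$, our results do not narrow
the gaps left in \cite{AG}: between $\Omega(1/\epsilon)$ and $O(1/\epsilon^2)$ for
measures, and between $\Omega(\sqrt m)$ and $O(m^{2/3})$ for necklaces.

\end{document}
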